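\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[$p(x)$-harmonic functions with arbitrary data]
{$p(x)$-harmonic functions with infinite exponent in a subdomain
and arbitrary boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p(x)$-Laplacian, infinity-Laplacian, absolute minimizers.}

\begin{abstract}
Let $p(x)=\infty$ in a subdomain $D$ of $\Omega$ and let $u_n$ solve the
Dirichlet problem for the exponent $p(x)\wedge n$. Manfredi, Rossi and
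Urbano proved that $u_n$ converges if $D$ is smooth and convex, $\inf p$
exceeds the dimension, and the datum has an extension of finite limit
energy. We prove uniform convergence for every Lipschitz datum, every $D$
with H\"older boundary and every measurable exponent that stays away from
$1$ and $\infty$ outside $D$. The limit may have infinite energy and is
characterized as the unique absolute minimizer of a pair of functionals.
Convergence can fail if $\partial D$ is only continuous, or if $p$ is
unbounded outside $D$. We also give a criterion for the existence of an
extension of finite energy.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Dirichlet problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\div\left(|\nabla u|^{p(x)-2}\nabla u\right)=0,\qquad & x\in\Omega,\\[4pt]
u=f, & x\in\partial\Omega,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\RR^N$. The datum $f$ is Lipschitz, and
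we regard it as defined on $\RR^N$. The exponent
$p:\Omega\to[p_-,\infty]$ is measurable, $p_->1$ is a real constant, and
$$D=\{x\in\Omega:\ p(x)=\infty\}.$$
Our main hypothesis is
\begin{equation}\label{H}
D\ \mbox{is a domain with H\"older boundary},\qquad
p_+:=\sup_{\Omega\setminus D}p<\infty. \tag{H}
\end{equation}
The first condition means that, near each boundary point and in suitable
coordinates, $D$ is the region above the graph of a $C^{0,\alpha}$
function, for some $\alpha\in(0,1]$. The contact set
$\Sigma=\overline D\cap\partial\Omega$ is arbitrary.

Following Manfredi, Rossi and Urbano \cite{MRU}, we approach \eqref{P}
through the exponents $p_n=\min\{p,n\}$. For measurable $A$, let
$\|\cdot\|_A$ be the norm of $L^\infty(A)$ and put
$$
F_n(v;A)=\int_A\frac{|\nabla v|^{p_n(x)}}{p_n(x)}\,dx,\qquad
F(v;A)=\int_{A\setminus D}\frac{|\nabla v|^{p(x)}}{p(x)}\,dx,
$$
omitting $A$ when $A=\Omega$. Write $W_0=W^{1,p_-}_0(\Omega)$ and let $u_n$
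be the minimizer of $F_n$ in $f+W_0$. The competitors whose energy stays
bounded as $n\to\infty$ form the set
$$
S=\left\{v\in f+W_0:\ \|\nabla v\|_D\le1,\ F(v)<\infty\right\}.
$$
Under \eqref{H} we also set
$$
\lambda=\min\left\{\|\nabla g\|_D:\ g\in W^{1,\infty}(D),\ g=f
\mbox{ on }\Sigma\right\}.
$$
For convex $D$, this is the Lipschitz constant of $f|_\Sigma$.

In \cite{MRU}, $\Omega$ and $D$ are convex and $C^1$, $p$ is bounded and
$C^1$ outside $\overline D$, and $p_->N$. It is shown there that, if
$S\ne\emptyset$, then $u_n$ converges uniformly to the minimizer of $F$ in
$S$ that is $\infty$-harmonic in $D$. If $\lambda>1$, then $S=\emptyset$
and the energies are shown to blow up, but the convergence of $u_n$ is left
undecided. Our main result is the following; uniform convergence always
means convergence in $L^\infty(\Omega)$.

\medskip

\noindent\textbf{Theorem.} {\itshape Assume \eqref{H}. For every Lipschitz
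$f$, the whole sequence $u_n$ converges uniformly. Its limit $u_\infty$ is
the unique absolute minimizer with boundary values $f$, in the sense of
Definition \ref{def}. It is $\infty$-harmonic in $D$, and it minimizes $F$
in $S$ if $S\neq\emptyset$. If $p_->N$, then
$u_\infty\in C(\overline\Omega)$, $u_\infty=f$ on $\partial\Omega$ and
\begin{equation}\label{slope}
\lambda\le\|\nabla u_\infty\|_D\le\max\{1,\lambda\}.
\end{equation}

If $p_->N$ and $S\ne\emptyset$, then $u_n$ converges uniformly to a
minimizer of $F$ in $S$ even when \eqref{H} fails.

In general, neither half of \eqref{H} can be omitted. For $N=2$ and
$p_-=4$, the sequence $u_n$ may diverge when $p_+=4$ and $\partial D$ is
locally a continuous graph, and also when $D$ is a square and
$p_+=\infty$.}

\medskip

\begin{remark}
Roughly, $u$ is an absolute minimizer if it does at least as well as any
competitor $\psi$, on the sets $\{u>\psi\}$ and $\{u<\psi\}$, for the two
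functionals $\lim F_n$ and $\lim F_n^{1/n}$.
\end{remark}

\begin{remark}
Deciding when $S\ne\emptyset$ is posed as an open problem in \cite{MRU}.
Theorem \ref{thmS} gives a necessary and sufficient condition when $D$ is
Lipschitz, $p_->N$ and $p$ is log-H\"older outside $\overline D$. It also
determines the geometries for which $\lambda\le1$ is sufficient. For two
balls tangent at $x_0$, this is the case exactly when $p(x_0)<N+1$.
\end{remark}

For constant exponents, the limit $p\to\infty$ goes back to \cite{BBM}, and
its uniqueness to Jensen \cite{J}. The problem of \cite{MRU} is revisited
in \cite{K}, a Neumann version with $\overline D\subset\Omega$ is treated
in \cite{KY}, and exponents with $1/p$ Lipschitz are studied in \cite{HHL}.
The closest recent work is that of Ruan \cite{R}, on generalized Orlicz
operators. It obtains convergence for data of any Lipschitz constant when
the growth tends to infinity throughout $\Omega$, and it studies solutions
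in $W^{1,\infty}(\Omega)$ of the problem with a smooth convex subdomain. We
will see that $u_\infty$ need not belong to that space, even for two balls.

The uniqueness proof rests on Lemma \ref{key}. Its case $\ell=0$ is a form
of the uniqueness theorem for absolutely minimizing Lipschitz extensions in
length spaces \cite{PSSW}. To reach $\ell>0$ we combine comparison with
cones \cite{CEG}, the finite differences of Armstrong and Smart \cite{AS},
and a discrete version of the patching of Crandall, Gunnarsson and Wang
\cite{CGW} (see also \cite{ACJS}). Distances defined by duality come from
the theory of Dirichlet forms; they are applied to absolute minimizers in
\cite{KSZ}.

\medskip

{\bf Organization of the paper.} Section \ref{s2} establishes the
compactness of $(u_n)_n$. In Section \ref{s3} we define absolute minimizers
and pass to the limit. Section \ref{s4} proves uniqueness, and with it the
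first two parts of the Theorem. Section \ref{s5} deals with the set $S$,
and Section \ref{s6} contains the examples of divergence.

\section{Approximate solutions and uniform estimates}\label{s2}

We use freely the lattice properties of Sobolev spaces
\cite[Chapter 1]{HKM}. In particular, two Sobolev functions have the same
gradient a.e.\ where they coincide, and $v\in W^{1,p_-}(\Omega)$ belongs to
$W_0$ if $|v|\le w$ for some $w\in W_0$, or if $v\in C(\overline\Omega)$
vanishes on $\partial\Omega$. Put
$$
\W=\{\psi\in W^{1,p_-}(\Omega)\cap L^\infty(\Omega):\ F(\psi)<\infty\},
\qquad \W_0=\W\cap W_0.
$$
These are vector lattices when $p_+<\infty$.

For $n\geq p_-$, the minimizer $u_n$ exists by the direct method and is
unique by strict convexity. Truncation gives $|u_n|\le\|f\|_\Omega$. In the
rest of this section and in the next we assume \eqref{H} and take $n>p_+$.
Note that $|\partial D|=0$. We first record two standard properties of
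H\"older domains.

\begin{lemma}\label{holder}
{\rm(i)} If $q>N/\alpha$ and $w\in W^{1,q}(D)$, then
$$|w(x)-w(y)|\le C\|\nabla w\|_{L^q(D)}|x-y|^{\alpha-N/q},\qquad x,y\in D.$$
In particular, $w$ extends continuously to $\overline D$.

{\rm(ii)} If $w\in W^{1,\infty}(D)$ and $\eps>0$, there is
$w_\eps\in C_c^\infty(\RR^N)$ such that
$$|w_\eps(x)-w(x)|\le\eps,\qquad
|\nabla w_\eps(x)|\le\|\nabla w\|_{D\cap B_\eps(x)}+\eps,\qquad x\in D.$$
\end{lemma}

\begin{proof}
(i) Normalize $\|\nabla w\|_{L^q(D)}=1$. It is enough to consider nearby
points in a boundary chart, with vertical direction $e$. For small $s$, the
ball of radius $cs^{1/\alpha}$ about $x+se$ lies in $D$. The segment from
$x+se$ to $x+2se$ is covered by $O(s^{1-1/\alpha})$ such balls, so Morrey's
inequality bounds the oscillation of $w$ on it by $Cs^{1-N/(\alpha q)}$. A
dyadic sum gives the same bound for $|w(x+se)-w(x)|$. Now choose
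$cs^{1/\alpha}=2|x-y|$, so that $x+se$ and $y+se$ lie in one of these
balls.

(ii) Take a smooth partition of unity $(\chi_i)$ on $\overline D$,
subordinate to boundary charts with vertical directions $e_i$ and to one
interior set, for which $e_i=0$. Let $w_i$ be a mollification of
$w(\cdot+\tau e_i)$, at a scale so small that only values of $w$ in $D$ are
used on $\overline D\cap\operatorname{supp}\chi_i$. For
$w_\eps=\sum\chi_iw_i$ we have
$$\nabla w_\eps=\sum\chi_i\nabla w_i+\sum(w_i-w)\nabla\chi_i
\quad\mbox{in }D.$$
Since $w$ is uniformly continuous, it suffices to take $\tau$ small.
\end{proof}

\begin{proposition}\label{compact}
The sequence $(u_n)_n$ is precompact in $L^\infty(\Omega)$. If $u_n\to u$
along a subsequence, then
$u\in W^{1,\infty}(D)\cap W^{1,p_-}_{\rm loc}(\Omega\setminus\overline D)$
and, along that subsequence and for every measurable $B\subset\Omega$,
\begin{equation}\label{lsc}
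\|\nabla u\|_{B\cap D}\le\liminf F_n(u_n;B)^{1/n},\qquad
F(u;B)\le\liminf F_n(u_n;B).
\end{equation}
\end{proposition}

\begin{proof}
With $L=\max\{1,\|\nabla f\|_\Omega\}$ we have
$F_n(u_n)\le F_n(f)\le|\Omega|L^n$. By H\"older's inequality,
\begin{equation}\label{hold}
\|\nabla u_n\|_{L^q(B\cap D)}\le|D|^{\frac1q-\frac1n}
\big(nF_n(u_n;B)\big)^{1/n},\qquad q\le n.
\end{equation}
Thus $(u_n)_n$ is eventually bounded in each $W^{1,q}(D)$, and Lemma
\ref{holder} makes it precompact in $C(\overline D)$.

Let $t=\|u_n-u_m\|_D$. The function $\varphi=(u_n-u_m-t)^+\in\W_0$ vanishes
in $D$. Using it in both Euler--Lagrange equations, we get
$$
\int_{\Omega\setminus D}\left(|\nabla u_n|^{p(x)-2}\nabla u_n-
|\nabla u_m|^{p(x)-2}\nabla u_m\right)\cdot\nabla\varphi\,dx=0.
$$
Strict monotonicity gives $\nabla\varphi=0$, so $\varphi=0$. Hence
$\|u_n-u_m\|_\Omega=\|u_n-u_m\|_D$, and the sequence is precompact in
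$L^\infty(\Omega)$.

Next, test the equation with $\zeta^{p_+}u_n$, where
$\zeta\in C_c^\infty(\Omega\setminus\overline D)$ and $0\le\zeta\le1$.
Since $(p_+-1)p/(p-1)\ge p_+$, Young's inequality gives
$$\int\zeta^{p_+}|\nabla u_n|^{p(x)}dx\le C\int|\nabla\zeta|^{p(x)}dx,$$
with $C$ independent of $n$. Therefore $u_n\rightharpoonup u$ in
$W^{1,p_-}_{\rm loc}(\Omega\setminus\overline D)$, and the second
inequality in \eqref{lsc} follows by convexity. For the first, let
$n\to\infty$ and then $q\to\infty$ in \eqref{hold}. In particular,
$\|\nabla u\|_D\le L$.
\end{proof}

\section{The variational limit}\label{s3}

Besides $F$, we need the functional
$$
I(v;A)=\left\{\begin{array}{ll}
\|\nabla v\|_{A\cap D} & \mbox{if }F(v;A)=0,\\[4pt]
\max\{1,\|\nabla v\|_{A\cap D}\}\quad & \mbox{if }F(v;A)>0.
\end{array}\right.
$$
If $F(v;A)<\infty$, then $I(v;A)=\lim_nF_n(v;A)^{1/n}$. For $\psi\in\W$, we
say that $\psi\ge f$ on $\partial\Omega$ if $(f-\psi)^+\in W_0$, and
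similarly for $\psi\le f$.

\begin{definition}\label{def}
A function
$u\in L^\infty(\Omega)\cap W^{1,1}_{\rm loc}(\Omega\setminus\partial D)$
with $\|\nabla u\|_D<\infty$ is an absolute minimizer with boundary values
$f$ if
\begin{itemize}
\item[(a)] $u-f$ is a uniform limit of functions in $\W_0$,
\end{itemize}
and if the following holds whenever $\psi\in\W$ and either $\psi\ge f$ on
$\partial\Omega$ and $A=\{u>\psi\}$, or $\psi\le f$ on $\partial\Omega$ and
$A=\{u<\psi\}$:
\begin{itemize}
\item[(b)] $I(u;A)\le I(\psi;A)$;
\item[(c)] if $\|\nabla\psi\|_{A\cap D}\le1$, then
$(u-\psi)\mathbf 1_A\in\W_0$ and $F(u;A)\le F(\psi;A)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{exist}
Every subsequential uniform limit $u$ of $(u_n)_n$ is an absolute minimizer
with boundary values $f$.
\end{theorem}

\begin{proof}
Property (a) holds because $u_n-f\in\W_0$. By symmetry, we may suppose that
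$\psi\ge f$ on $\partial\Omega$ and $A=\{u>\psi\}$. Set
$$\eps_n=\|u_n-u\|_\Omega,\qquad \varphi_n=(u_n-\psi-\eps_n)^+,\qquad
A_n=\{\varphi_n>0\}\subset A.$$
As $\varphi_n\le|u_n-f|+(f-\psi)^+$, we have $\varphi_n\in W_0$. Compare
$u_n$ with $u_n-\varphi_n$. For $t>0$, the set $B_t=\{u>\psi+t\}$ lies in
$A_n$ for large $n$, and then
\begin{equation}\label{comp}
F_n(u_n;B_t)\le F_n(u_n;A_n)\le F_n(\psi;A_n)\le F_n(\psi;A).
\end{equation}
If $F(u;B_t)>0$, then \eqref{lsc} gives $\liminf F_n(u_n;B_t)>0$, and so
$\liminf F_n(u_n;B_t)^{1/n}\ge1$. Thus, in every case,
$$I(u;B_t)\le\liminf F_n(u_n;B_t)^{1/n}\le I(\psi;A).$$
Letting $t\to0$ proves (b).

If $\|\nabla\psi\|_{A\cap D}\le1$, the last term of \eqref{comp} is at most
$F(\psi;A)+|D|/n$. Then \eqref{lsc} yields $F(u;B_t)\le F(\psi;A)$, whence
$F(u;A)\le F(\psi;A)$. Moreover, $(\varphi_n)_n$ is bounded in $W_0$ by
\eqref{comp} and \eqref{hold}. Its uniform limit $(u-\psi)^+$ is therefore
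in $W_0$, and it is in $\W_0$ because $F(u;A)<\infty$.
\end{proof}

The next lemma says that, for slopes larger than one, an absolute minimizer
behaves as if the values on $\partial D\cap\Omega$ were free.

\begin{lemma}\label{restr}
Let $u$ be an absolute minimizer, $0\le\varphi\in W^{1,\infty}(D)$ and
$E=\{x\in D:\varphi(x)>0\}$. Suppose that some $\eta\in\W_0$ satisfies
$0\le\eta\le1$ and $\eta=1$ in $E$. Then, for either sign,
$$\|\nabla u\|_E\le\max\{1,\|\nabla(u\pm\varphi)\|_E\}.$$
\end{lemma}

\begin{proof}
We treat the minus sign. Given $t>0$, take $\eps<t$ so small that
$D\cap B_\eps(x)\subset E$ whenever $\varphi(x)>t$. Let
$w=(u-\varphi)_\eps$ be given by Lemma \ref{holder}(ii), and set
$$\psi=w+2t+M(1-\eta),\qquad M=\|f-w\|_\Omega,\qquad A=\{u>\psi\}.$$
Then $\psi\in\W$ and $f-\psi\le M\eta$, so $\psi\ge f$ on $\partial\Omega$.
Inside $D$ we have $\{\varphi>3t\}\subset A\subset\{\varphi>t\}$. Hence
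$\nabla\psi=\nabla w$ in $A\cap D$, and (b) gives
$$\|\nabla u\|_{\{\varphi>3t\}}\le I(\psi;A)\le
\max\{1,\|\nabla(u-\varphi)\|_E+\eps\}.$$
Now let $t\to0$.
\end{proof}

\section{Uniqueness of the limit}\label{s4}

In the first two lemmas of this section, \eqref{H} is not assumed and $D$
is merely measurable. Let $Q\supset D$ be a bounded domain with H\"older
boundary, let $X=\overline Q$, and put
$$\LL(Q)=\{\varphi\in W^{1,\infty}(Q):\ \nabla\varphi=0
\mbox{ a.e.\ in }Q\setminus D\}\subset C(X).$$

\begin{lemma}\label{key}
Let $\ell\ge0$, $u,v\in\LL(Q)$ and $O=\{x\in X:u(x)>v(x)\}$. Suppose that,
for every nonnegative $\varphi\in\LL(Q)$ with support in $O$ and for
$A=\{\varphi>0\}\cap Q$,
$$\|\nabla u\|_A\le\max\{\ell,\|\nabla(u-\varphi)\|_A\},\qquad
\|\nabla v\|_A\le\max\{\ell,\|\nabla(v+\varphi)\|_A\}.$$
Then $|\nabla u|\le\ell$ and $|\nabla v|\le\ell$ a.e.\ in $O$.
\end{lemma}

\begin{proof}
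\textsf{Step 1. A distance.} For $x,y\in X$, let
$$d(x,y)=\sup\{\varphi(y)-\varphi(x):\ \varphi\in\LL(Q),\
\|\nabla\varphi\|_Q\le1\}.$$
By Lemma \ref{holder}(i), applied to $Q$, this is a continuous pseudometric
on $X$. Also $d(x,y)\le|x-y|$ if the segment $[x,y]$ lies in $Q$. The
admissible $\varphi$ with $\varphi(x)=0$ form a compact subset of $C(X)$
that is closed under maxima, so $d(x,\cdot)$ is one of them. For bounded
$h$, write
$$B(x,r)=\{y\in X:d(x,y)\le r\},\qquad h^r(x)=\sup_{B(x,r)}h,\qquad
h_r(x)=\inf_{B(x,r)}h.$$

If $d(x,y)\le2r$, then $B(x,r)$ meets $B(y,r)$. Otherwise, by compactness,
$B(x,s)$ and $B(y,s)$ are disjoint for some $s>r$, and the admissible
function $(s-d(y,\cdot))^+-(s-d(x,\cdot))^+$ gives $d(x,y)\ge2s$.
Consequently, $(h^r)^r=h^{2r}$. Finally, as $X$ is compact and connected,
any two points are joined by a chain with steps of $d$-length at most $r$,
the number of steps being bounded in terms of $r$.

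\smallskip\noindent\textsf{Step 2. Finite differences.} Fix $r>0$ and put
$$\delta^+h=h^r-h,\quad \delta^-h=h-h_r,\quad \bar u=u^r,\quad
\underline v=v_r,\quad Y=\{x:B(x,2r)\subset O\}.$$
For $x\in Y$, let $a=\max\{\ell,(u^{2r}(x)-u(x))/(2r)\}$,
$\Gamma=u(x)+a\,d(x,\cdot)$ and
$$\varphi=\min\{(u-\Gamma)^+,\ a(2r-d(x,\cdot))^+\}\in\LL(Q).$$
By the choice of $a$, $\varphi$ equals $(u-\Gamma)^+$ in $B(x,2r)$, and it
vanishes elsewhere. On $\{\varphi>0\}$ we have $u-\varphi=\Gamma$, so the
hypothesis gives $|\nabla u|\le a$ a.e.\ there. Thus
$\|\nabla(\Gamma+\varphi)\|_Q\le a$. Since $\varphi(x)=0$, the definition
of $d$ gives $\Gamma+\varphi\le u(x)+a\,d(x,\cdot)=\Gamma$. Hence
$u\le\Gamma$ in $B(x,2r)$, and $u^r(x)-u(x)\le ar$.

It follows that $u^r-u\le\max\{\ell r,u^{2r}-u^r\}$ in $Y$. We also have
$(u^r)_r\ge u$, and the same arguments apply to $-v$. So, in $Y$,
\begin{equation}\label{fd}
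\delta^-\bar u\le\bar u-u\le\max\{\ell r,\delta^+\bar u\},\qquad
\delta^+\underline v\le\max\{\ell r,\delta^-\underline v\}.
\end{equation}
A point outside $Y$ is within distance $2r$ of a point where $u\le v$. If
$K$ bounds $|\nabla u|$ and $|\nabla v|$, we thus have
\begin{equation}\label{layer}
\bar u-\underline v\le6Kr\quad\mbox{in }X\setminus Y.
\end{equation}

\smallskip\noindent\textsf{Step 3. Patching.} Suppose that $u$ is
differentiable at some $x_0\in O\cap Q$, with $|\nabla u(x_0)|>\mu>\ell$.
Take $r$ so small that
$$6Kr<u(x_0)-v(x_0),\qquad \bar u(x_0)-u(x_0)\ge\mu r.$$
By \eqref{layer} and \eqref{fd}, $x_0$ belongs to $Y$ but not to
$$P=\{x\in Y:\ \delta^+\bar u(x)<\mu r\}.$$
Define
$$w(x)=\sup\{\bar u(y_k)-k\mu r\},$$
where the supremum is over all chains $x=y_0,\dots,y_k$, $k\ge0$, with
$d(y_i,y_{i+1})\le r$, $y_i\in P$ for $i<k$, and $y_k\notin P$. Following a
chain towards $x_0$ until it leaves $P$, we see that $w$ is bounded.
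Outside $P$ we have $w=\bar u$. A step from a point of $P$ raises $\bar u$
by less than $\mu r$, so $w\le\bar u$ everywhere. Adding a first point to a
chain, we also see that
\begin{equation}\label{prefix}
w(y)\ge w(x)-\mu r\qquad\mbox{if }y\in P\mbox{ and }d(x,y)\le r.
\end{equation}
For $x\in Y$, let $s=\max\{\mu r,\delta^+\bar u(x)\}$. We claim that
\begin{equation}\label{patched}
\delta^-w(x)\le s\le\delta^+w(x).
\end{equation}
If $y\in B(x,r)\setminus P$, then
$w(y)=\bar u(y)\ge\bar u(x)-s\ge w(x)-s$ by \eqref{fd}. Together with
\eqref{prefix}, this proves the first inequality. If $x\in P$, the second
follows by deleting the first point of a nearly optimal chain. If
$x\notin P$, choose $y\in B(x,r)$ with
$\bar u(y)=u^{2r}(x)=\bar u(x)+s$, as Step 1 allows. Should $y$ lie in $Y$,
then $\delta^-\bar u(y)\ge s>\ell r$, and \eqref{fd} gives
$\delta^+\bar u(y)\ge s$. So $y\notin P$ in any case, and $w(y)=w(x)+s$.
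This proves \eqref{patched}.

\smallskip\noindent\textsf{Step 4. Comparison.} Let
$W=w+\eps(w-\inf w)^2$. With $b=1+2\eps(w-\inf w)\ge1$ we have
$\delta^\pm W=b\,\delta^\pm w\pm\eps(\delta^\pm w)^2$. By \eqref{patched},
\begin{equation}\label{strict}
\delta^+W\ge\mu r,\qquad \delta^+W-\delta^-W\ge\eps\mu^2r^2
\qquad\mbox{in }Y.
\end{equation}
Since $(W-\underline v)(x_0)\ge u(x_0)-v(x_0)>6Kr$, \eqref{layer} lets us
fix $\eps>0$ with
$\sup_{X\setminus Y}(W-\underline v)<\sup_X(W-\underline v)$. For any small
$\sigma>0$ there is then $x\in Y$ at which $W-\underline v$ is within
$\sigma$ of its supremum. At this point,
$$\delta^+\underline v\ge\delta^+W-\sigma,\qquad
\delta^-\underline v\le\delta^-W+\sigma.$$
If $\sigma<(\mu-\ell)r$, then $\delta^+\underline v>\ell r$, and \eqref{fd}
gives $\delta^+\underline v\le\delta^-\underline v$. Hence
$\delta^+W-\delta^-W\le2\sigma$, which contradicts \eqref{strict} for small
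$\sigma$.

By Rademacher's theorem, $|\nabla u|\le\ell$ a.e.\ in $O$. The pair
$(-v,-u)$ satisfies the same hypotheses, and this gives the bound for $v$.
\end{proof}

We will use Lemma \ref{key} with $\ell=1$ to reduce matters to functions of
finite energy, and with $\ell=0$ to compare such functions. We begin with
the latter.

\begin{lemma}\label{finite}
Let $u,v\in\W$, $\theta=(u-v)^+\in W_0$ and $U=\{u>v\}$, and assume that
$|\nabla u|,|\nabla v|\le1$ a.e.\ in $U\cap D$. Suppose that, for every
bounded nonnegative $\varphi\in W_0$ with $A=\{\varphi>0\}\subset U$, both
pairs $(w,\psi)=(u,u-\varphi)$ and $(w,\psi)=(v,v+\varphi)$ satisfy
\begin{itemize}
\item[(i)] $F(w;A)\le F(\psi;A)$ if $\|\nabla\psi\|_{A\cap D}\le1$;
\item[(ii)] $\|\nabla w\|_A\le\|\nabla\psi\|_A$ if $F(w;A)=F(\psi;A)=0$.
\end{itemize}
Then $u\le v$.
\end{lemma}

\begin{proof}
Taking $\varphi=\theta/2$ in (i) and adding, we obtain
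$$F(u;U)+F(v;U)\le2F\big((u+v)/2;U\big).$$
By strict convexity, $\nabla u=\nabla v$ a.e.\ in $U\setminus D$.

Next take $\varphi=\min\{\theta,\delta(u-c)\}$, with $c<\inf u$ and
$0<\delta<1$. Then $A=U$, and $\nabla(u-\varphi)$ equals
$(1-\delta)\nabla u$ in $E_\delta=\{\theta>\delta(u-c)\}$ and $\nabla v$ in
$U\setminus E_\delta$. So (i) applies and forces $\nabla u=0$ a.e.\ in
$E_\delta\setminus D$. Letting $\delta\to0$,
$$\nabla u=\nabla v=0\quad\mbox{a.e.\ in }U\setminus D.$$

For $t>0$, the functions
$$\tilde u=\min\{1,\theta/t\}\,u,\qquad \tilde v=\tilde u-(\theta-t)^+$$
belong to $W_0$, and their gradients are bounded and vanish a.e.\ outside
$D$. Extended by zero, they belong to $\LL(Q)$ for a ball
$Q\supset\overline\Omega$. Up to a null set, $O=\{\tilde u>\tilde v\}$ is
$\{\theta>t\}$, where $\tilde u=u$ and $\tilde v=v+t$. A nonnegative
$\varphi\in\LL(Q)$ with support in $O$ is bounded by a multiple of
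$(\theta-t)^+$, so it lies in $W_0$ and (ii) applies to it. Lemma
\ref{key}, with $\ell=0$, gives $\nabla(\theta-t)^+=0$. Hence $\theta\le t$
for every $t>0$.
\end{proof}

\begin{theorem}\label{unique}
Under \eqref{H}, there is at most one absolute minimizer with boundary
values $f$.
\end{theorem}

\begin{proof}
Let $u,v$ be two of them, and put $U_t=\{u-v>t\}$.

\smallskip\noindent\textsf{Step 1.} We show that
\begin{equation}\label{le1}
|\nabla u|\le1,\quad|\nabla v|\le1\qquad\mbox{a.e.\ in }D\cap U_0.
\end{equation}
Extend $u|_D$ and $v|_D$ continuously to $\overline D$, and let
$0\le\varphi\in W^{1,\infty}(D)$ have its support in the subset of
$\overline D$ where $u>v$. On this support, $u-v>t$ for some $t>0$. By (a),
there is $\zeta\in\W_0$ with $|u-v-\zeta|\le t/2$. Lemma \ref{restr}
applies to $u$ and to $v$ with $\eta=\min\{1,2\zeta^+/t\}$. Therefore
\eqref{le1} follows from Lemma \ref{key}, with $Q=D$ and $\ell=1$.

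\smallskip\noindent\textsf{Step 2.} We place a function of finite energy
between $u$ and $v$. Fix $t>0$ and let $m=(u+v)/2$. By \eqref{le1}, Lemma
\ref{holder}(ii) and the uniform continuity of $u-v$ in $D$, the smooth
function $w=m_\eps/(1+\eps)$ satisfies, for small $\eps$,
$$|w-m|\le t/16\ \mbox{ in }D,\qquad
|\nabla w|\le1\ \mbox{ in }D\cap U_{t/2}.$$
Using (a), choose $z\in f+\W_0$ with $|z-m|\le t/16$ in $\Omega$, and set
$$\psi=\max\{z-t/8,\min\{w,z+t/8\}\}\in\W.$$
Then $\psi=w$ in $D$, $|\psi-m|\le t/4$ in $\Omega$, and
$\psi-t/2\le z\le\psi+t/2$. In particular, $\psi-t/2\le f\le\psi+t/2$ on
$\partial\Omega$. The functions
$$a=u-(\psi+t/2),\qquad b=(\psi-t/2)-v$$
satisfy $a+b=u-v-t$ and $|a-b|\le t/2$. Hence $\{a>0\}$ and $\{b>0\}$ lie
in $U_{t/2}$, and (c) shows that $a^+,b^+\in\W_0$. Thus
$$\hat u=\max\{u,\psi+t/2\},\qquad \hat v=\min\{v,\psi-t/2\}$$
belong to $\W$, and $(\hat u-\hat v-2t)^+=(a^++b^+-t)^+\in W_0$. If either
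$a+b>t$ or $a^++b^+>t$, then both $a$ and $b$ are positive. So
$\{\hat u>\hat v+2t\}=U_{2t}$, and on this set $\hat u=u$ and $\hat v=v$.

\smallskip\noindent\textsf{Step 3.} We apply Lemma \ref{finite} to $\hat u$
and $\hat v+2t$. Let $\varphi$ and $A\subset U_{2t}$ be as in that lemma.
We may assume $F(\hat u-\varphi;A)<\infty$, so that $\hat u-\varphi\in\W$.
Since $\hat u\ge z$, we have $\hat u-\varphi\ge f$ on $\partial\Omega$.
Since $\hat u\ge u$, with equality in $A$, we have
$\{u>\hat u-\varphi\}=A$. Conditions (i) and (ii) for $\hat u$ now follow
from (c) and (b). The argument for $\hat v$ is symmetric. We conclude that
$U_{2t}$ is null for every $t>0$, that is, $u\le v$. Exchanging $u$ and $v$
finishes the proof.
\end{proof}

\begin{proof}[Proof of the first part of the Theorem]
The convergence and the characterization of $u=u_\infty$ follow from
Proposition \ref{compact} and Theorems \ref{exist} and \ref{unique}. In
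$D$, $u$ is a uniform limit of $n$-harmonic functions, and so it is
$\infty$-harmonic \cite{BBM,J}.

Let $v\in S$. Truncation keeps $v$ in $S$ and does not increase $F$, so we
may take $v$ bounded. Applying (b) and (c) with $\psi=v$, on $\{u>v\}$ and
on $\{u<v\}$, we get $u\in S$ and $F(u)\le F(v)$.

If $p_->N$, each $u_n$ is continuous in $\overline\Omega$ and equals $f$ on
$\partial\Omega$. The same then holds for $u$, and so
$\|\nabla u\|_D\ge\lambda$. Let $g$ attain the minimum that defines
$\lambda$; it exists by Lemma \ref{holder}(i). For $t>0$, the functions
$(\pm(u-g)-t)^+$ have compact support in
$\overline D\setminus\Sigma\subset\Omega$. Lemma \ref{restr} applies to
them with $\eta\in C_c^\infty(\Omega)$ and gives
$|\nabla u|\le\max\{1,\lambda\}$ a.e.\ in $D\cap\{u\ne g\}$. On $\{u=g\}$
the gradients agree a.e., and \eqref{slope} follows.
\end{proof}

\begin{proof}[Proof of the second part of the Theorem]
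Now $p_->N$ and $S\ne\emptyset$, but \eqref{H} is not assumed. For
$t\ge0$, the function $s\mapsto(t^s-1)/s$ is nondecreasing. Hence $F_n(v)$
converges to $F_\infty(v)$, which is $F(v)$ if $\|\nabla v\|_D\le1$ and
$\infty$ otherwise, and
$$F_m(v)\le F_n(v)+|\Omega|/m,\qquad m\le n\le\infty.$$
So $F_m(u_n)\le\inf_SF+2|\Omega|/m$ for $n\ge m$. Thus $(u_n-f)_n$ is
bounded in $W_0$ and precompact in $C(\overline\Omega)$. Letting
$n\to\infty$ and then $m\to\infty$, we see that every subsequential limit
minimizes $F$ in $S$.

We apply Lemma \ref{finite} to two such limits $u$ and $v$. Condition (i)
holds by minimality. For (ii), note that \eqref{hold} and \eqref{comp} do
not use \eqref{H}. With $\psi=u-\varphi$, they give
$\|\nabla u\|_{A\cap D}\le\limsup F_n(\psi;A)^{1/n}$. If $F(\psi;A)=0$, the
right-hand side equals $\|\nabla\psi\|_A$. The same holds for $v$. Hence
$u\le v$, and $u=v$ by symmetry.
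\end{proof}

\begin{remark}
Assume \eqref{H} and $p_->N$. Let $w\in W^{1,\infty}(D)$ be an absolutely
minimizing extension of $f|_\Sigma$, in the sense that
$\|\nabla w\|_{\{\varphi\ne0\}}\le\|\nabla(w+\varphi)\|_{\{\varphi\ne0\}}$
for all $\varphi\in W^{1,\infty}(D)$ vanishing on $\Sigma$. Lemmas
\ref{restr} and \ref{key} show that both $|\nabla u_\infty|$ and
$|\nabla w|$ are at most one a.e.\ in $\{u_\infty\ne w\}$. So
$u_\infty=w$ a.e.\ in $\{|\nabla w|>1\}$, whatever the exponent outside
$D$.
\end{remark}

\begin{remark}
In the smooth setting of \cite{MRU}, the derivation of the limiting
viscosity problem uses only uniform convergence, so it now applies to every
Lipschitz datum. That problem does not determine $u_\infty$, however. For
$N=1$ and $p$ constant outside $D$, the affine function with the given
boundary values is always a viscosity solution, while the limits computed
in \cite[Section 5]{MRU} are in general not affine.
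\end{remark}

\section{When the set $S$ is nonempty}\label{s5}

In this section $p_->N$, $D$ is a Lipschitz domain, $\Sigma\ne\emptyset$,
and $p$ is log-H\"older in $G=\Omega\setminus\overline D$, that is,
$$|p(x)-p(y)|\le\frac{C}{\log(e+1/|x-y|)},\qquad x,y\in G.$$
We use the following theorem \cite{Di,CFN}: if $q$ is log-H\"older in a
bounded open set $G$ and $\inf q>1$, then the Hardy--Littlewood maximal
operator $\mathcal M$ is bounded on $L^{q(\cdot)}(G)$.

The width of the gap between $D$ and $\partial\Omega$ is measured by
$$\rho(x)=\dist(x,D)+\dist(x,\partial\Omega).$$
Let $\mathcal K$ be the set of Lipschitz functions $g$ on $\RR^N$ with
$\|\nabla g\|_D\le1$ and $g=f$ on $\Sigma$. There is a constant $C_D$,
equal to one for convex $D$, such that every function with
$\|\nabla g\|_D\le1$ is $C_D$-Lipschitz in $\overline D$. So
$\mathcal K\ne\emptyset$ exactly when $\lambda\le1$.

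\begin{theorem}\label{thmS}
{\rm(i)} $S\ne\emptyset$ if and only if some $g\in\mathcal K$ satisfies
\begin{equation}\label{crit}
\int_G\left(\frac{|f-g|}{\rho}\right)^{p(x)}dx<\infty.
\end{equation}

{\rm(ii)} $S\ne\emptyset$ for every Lipschitz $f$ with $\lambda\le1$ if and
only if
\begin{equation}\label{geom}
\int_G\left(\frac{\dist(x,\Sigma)}{\rho(x)}\right)^{p(x)}dx<\infty.
\end{equation}
If \eqref{geom} fails and $K>C_D$, then $f=K\dist(\cdot,\Sigma)$ has
$\lambda=0$ and $S=\emptyset$.
\end{theorem}

\begin{proof}
(i) Given $g$, let $v=g+(f-g)\dist(\cdot,D)/\rho$. This function is locally
Lipschitz in $\Omega$ and equals $g$ in $D$. Since $f=g$ on $\Sigma$, it
extends continuously to $\overline\Omega$, with $v=f$ on $\partial\Omega$.
In $G$ we have $|\nabla v|\le C+|f-g|/\rho$. So \eqref{crit} implies
$v\in S$.

Conversely, let $v\in S$ and extend it by $f$ outside $\Omega$. Let
$g\in\mathcal K$ be a Lipschitz extension of $v|_D$. Fix $s\in(N,p_-)$ and
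put $h=|\nabla v|^s\mathbf 1_G\in L^{p(\cdot)/s}(G)$. For $x\in G$, the
closed ball of radius $\rho(x)$ about $x$ contains points
$y\in\overline D$ and $z\in\partial\Omega$, where $v(y)=g(y)$ and
$v(z)=f(z)$. As $\nabla v$ is bounded outside $G$, Morrey's inequality in
this ball gives
$$|f(x)-g(x)|\le C\rho(x)+|v(z)-v(y)|\le
C\rho(x)\big(1+\mathcal Mh(x)\big)^{1/s}.$$
Since $\mathcal Mh\in L^{p(\cdot)/s}(G)$, we obtain \eqref{crit}.

(ii) Every $g\in\mathcal K$ satisfies $|f-g|\le C\dist(\cdot,\Sigma)$, so
\eqref{geom} implies \eqref{crit}. Now let $f=K\dist(\cdot,\Sigma)$ and
$g\in\mathcal K$. In $\overline D$ we have $g\le C_D\dist(\cdot,\Sigma)$.
Passing to a nearest point of $\overline D$, we find
$g\le C_D\dist(\cdot,\Sigma)+C\rho$ in $G$. Thus
$$(K-C_D)\dist(\cdot,\Sigma)\le f-g+C\rho,$$
and \eqref{crit} implies \eqref{geom}.
\end{proof}

As an example, let $N\ge2$ and let $D\subsetneq\Omega$ be balls tangent at
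$x_0$. Denote by $p(x_0)$ the limit of $p|_G$ at $x_0$. In $G$, $\rho(x)$
is comparable to $|x-x_0|^2$, and the part of $G$ where $r<|x-x_0|<2r$ has
measure comparable to $r^{N+1}$. By log-H\"older continuity, the integrand
in \eqref{geom} is comparable to $|x-x_0|^{-p(x_0)}$. Hence \eqref{geom}
holds if and only if $p(x_0)<N+1$.

If $p(x_0)\ge N+1$ and $f=2|x-x_0|$, then $S=\emptyset$, although
$\|\nabla u_\infty\|_D\le1$ by \eqref{slope}. Since $u_\infty$ is
continuous across the sphere $\partial D$, it would belong to $S$ if
$F(u_\infty)$ were finite. So $F(u_\infty)=\infty$.

Tangent discs are also considered in \cite[Section 4]{MRU}, with a datum
equal to the arc length from $x_0$ near that point, to show that one
particular extension is not Lipschitz. For that datum $S$ is in fact
nonempty: $g=|x-x_0|$ satisfies $|f-g|\le C|x-x_0|^3$ on $\partial\Omega$,
and hence $|f-g|\le C\rho$ in $G$.

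\section{Two counter-examples in the plane}\label{s6}

We now prove the last part of the Theorem. In both examples,
$$\Omega=(0,1)\times(-1,1),\qquad f(x,y)=2x,\qquad p\ge4,$$
and $D$ contains the square $R=(\frac12,1)\times(-\frac14,\frac14)$. We
have $F_n(u_n)\le F_n(f)\le2^n$, so $(u_n)_n$ is equicontinuous in
$\overline R$ by \eqref{hold}. We will construct sequences
$n_k,m_k\to\infty$ with
\begin{equation}\label{two}
\limsup_kF_{n_k}(u_{n_k})^{1/n_k}\le1,\qquad
\limsup_ku_{m_k}(\tfrac12,0)\le1.
\end{equation}
By \eqref{hold}, the first inequality makes every limit of $(u_{n_k})_k$
$1$-Lipschitz in $\overline R$. As $u_n(1,0)=2$, it gives
$\liminf_ku_{n_k}(\frac12,0)\ge\frac32$. So \eqref{two} implies that
$(u_n)_n$ diverges, even in $L^1(R)$.

For $0<r\le\frac12$ we will use the competitor
$$v_r(x,y)=2x+2\big(\min\{x/r,1\}-x\big)\min\{1,2-2|y|\}.$$
It equals $f$ on $\partial\Omega$, satisfies $|\nabla v_r|\le4/r$, and is
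constant in $\{x\ge r,\ |y|\le\frac12\}$.

\medskip\noindent\textsf{Example 1: a cusp.} Start with $r_0=1$ and
$\kappa_1=\frac12$. Given $r_{k-1}$ and $\kappa_k$, choose in turn
\begin{itemize}
\item $m_k\ge k+4$ with $\kappa_k^{-1/m_k}\le1+1/k$;
\item $r_k=\min\{r_{k-1}/4,\,4^{-m_k}\}$;
\item $n_k\ge m_k$ with $r_k^{-1/n_k}\le1+1/k$;
\item $\kappa_{k+1}=\min\{\kappa_k/2,\,(r_k/4)^{n_k}\}$.
\end{itemize}
Let $\kappa$ be the continuous function on $(0,1]$ that equals $\kappa_k$
on $[2r_k,r_{k-1}]$ and is affine on each $[r_k,2r_k]$. Put
$$D=\{(x,y):\ 0<x<1,\ |y|<x\kappa(x)\},\qquad
p=4\ \mbox{ in }\Omega\setminus D.$$
The boundary of $D$ is locally Lipschitz away from the origin. Near the
origin it is a continuous graph over the $y$-axis, because $x\kappa(x)$ is
strictly increasing.

The set $D\cap\{x<r_k\}$ has area at most $\kappa_{k+1}$, so
$$F_{n_k}(u_{n_k})\le F_{n_k}(v_{r_k})\le
\kappa_{k+1}(4/r_k)^{n_k}+2(4/r_k)^4\le1+2(4/r_k)^4.$$
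This gives the first inequality in \eqref{two}.

Now let $n=m_k$. Since $\int_\Omega|\nabla u_n|^4\le2+n2^n$ and
$u_n(0,0)=0$, Morrey's inequality gives
$$|u_n(z)|\le C(n2^n)^{1/4}r_k^{1/2}=o(1)\qquad\mbox{for }|z|\le4r_k.$$
The points $(x,sx)$ with $2r_k<x<\frac12$ and $|s|<\kappa_k$ lie in $D$. By
Fubini's theorem, we can choose such an $s$ for which $u_n$ is absolutely
continuous on the corresponding segment and
$\int_{2r_k}^{1/2}|\nabla u_n(x,sx)|^nx\,dx\le n2^n/\kappa_k$. H\"older's
inequality yields
$$
u_n\left(\tfrac12,\tfrac s2\right)\le o(1)+\sqrt{1+\kappa_k^2}
\left(\frac{n2^n}{\kappa_k}\right)^{\frac1n}
\left(\int_0^{1/2}x^{-\frac1{n-1}}dx\right)^{1-\frac1n}=1+o(1).
$$
As $|s|<\kappa_k\to0$, equicontinuity in $\overline R$ gives the second
inequality in \eqref{two}.

\medskip\noindent\textsf{Example 2: an unbounded exponent.} Let $D=R$,
$m_0=4$ and $\kappa_1=\frac14$. Given $m_{k-1}$ and $\kappa_k$, choose
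$m_k>m_{k-1}$ with $\kappa_k^{-1/m_k}\le1+1/k$, and put
$$n_k=km_k,\qquad\kappa_{k+1}=\min\{\kappa_k/2,\,8^{-n_k}\}.$$
Let $p=m_k$ in $\{x<\frac12,\ \kappa_{k+1}\le|y|<\kappa_k\}$, and $p=4$ in
the rest of $\Omega\setminus D$. Then
$$F_{n_k}(u_{n_k})\le F_{n_k}(v_{1/2})\le
2\cdot8^{m_k}+\kappa_{k+1}8^{n_k}\le2\cdot8^{m_k}+1,$$
which gives the first inequality in \eqref{two}.

For $n=m_k$, we have $p_n=n$ a.e.\ in
$(0,\frac12)\times(-\kappa_k,\kappa_k)$. Arguing as before on a horizontal
segment, and using $u_n(0,y)=0$, we find $|y|<\kappa_k$ with
$$u_n(\tfrac12,y)\le\left(\frac{n2^n}{\kappa_k}\right)^{\frac1n}
\left(\frac12\right)^{1-\frac1n}=1+o(1).$$
The second inequality in \eqref{two} follows, and the Theorem is proved.

\end{document}
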